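\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[title]{appendix}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\bH}{\mathbf H}
\newcommand{\bG}{\mathbf G}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\oH}{\bar H}
\newcommand{\oI}{\bar I}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\title{Secure Degrees of Freedom Regions of MIMO One-hop Networks with No Eavesdropper CSIT}
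\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-hop Gaussian networks with an external eavesdropper whose fading channel is unknown to the transmitters. We determine the entire secure degrees of freedom (s.d.o.f.) region for any number of users, any number of antennas at each terminal, and any assignment of messages to receivers. The legitimate gains may be fixed or fading. The region is a polytope that can be computed from the antenna numbers and the demands. Suppose, for example, that there are $K$ transmitters, that each legitimate terminal has $N$ antennas, and that the eavesdropper has $E\le KN$. Then the sum s.d.o.f.\ is $N-\frac EK$ for the wiretap channel with helpers and for the multiple access wiretap channel, and $\frac{KN-E}{2}$ for the interference channel. For these antenna numbers we also prove the converse when all gains, including the eavesdropper's, are fixed. The results extend the single-antenna theorems of Mukherjee, Xie and Ulukus, and close the gap left by Mukherjee and Ulukus for $E>N$. Setting $E=0$ gives the degrees of freedom region of the generic MIMO interference channel with arbitrary antenna numbers.
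\end{abstract}

\section{Introduction}

Transmitters that do not know the channel of an eavesdropper can still hide their messages under cooperative jamming signals. These signals must overwhelm the eavesdropper and, at the same time, leave room for the messages at the legitimate receivers. The secure degrees of freedom (s.d.o.f.) measure how well both can be done at high power.

Mukherjee, Xie and Ulukus \cite{MXU} studied three single-antenna networks without eavesdropper channel state information at the transmitters (CSIT). With $K$ transmitters, they found a sum s.d.o.f.\ of $\frac{K-1}{K}$ for the wiretap channel with helpers and for the multiple access wiretap channel, and $\frac{K-1}{2}$ for the interference channel. Mukherjee and Ulukus \cite{MU} then considered two transmitters and one receiver with $N$ antennas each, and an eavesdropper with $E$ antennas. They proved that $N-\frac E2$ is optimal for $E\le N$. For $N<E<2N$, their matching converse is restricted to linear schemes. In this paper, we find the whole s.d.o.f.\ region for all antenna numbers and all message demands, with no restriction on the codes.

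The answer is expressed through \emph{alignment patterns}. A pattern gives each transmitter a signal subspace and a jamming subspace, and gives each receiver a subspace containing everything that it does not want. The dimensions of these subspaces generate a polytope. An s.d.o.f.\ tuple is achievable exactly when some point of this polytope has room for the messages and contains $E$ dimensions of jamming.

For achievability, we superpose extreme patterns by real interference alignment. The main step shows that the coefficients which must be aligned can be separated algebraically from those which carry the desired messages. One scheme then serves for both fixed and fading gains.

The converse has two steps. First, we show that the eavesdropper can recover a coarse quantization of all the inputs, and that her observation has full entropy below the scale of this quantization. This takes the place of a comparison between her entropy and that of a legitimate receiver, which is not sharp when she has more antennas. Second, we show that the entropies of an arbitrary code are averages of the dimensions of alignment patterns. When the eavesdropper's gains are fixed, we use a different argument, which exchanges transmitters between independent copies of the code.

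\subsection{Related Work}

With eavesdropper CSIT, the single-antenna networks are treated in \cite{XU,XUregion}, and two-transmitter MIMO networks in \cite{NY,MUfull}. Jamming without this knowledge appears in \cite{XUblind}. Reference \cite{AKE} studies unknown eavesdroppers in the two-user MIMO interference channel and gives bounds for the $K$-user multiple access channel, which meet for some antenna numbers. The converses of \cite{MXU,MU} rely on the aligned image sets method of Davoodi and Jafar \cite{DJ}. The collision estimate in our Lemma~\ref{lem:eve} is also taken from that method.

Without secrecy, the degrees of freedom (d.o.f.) are known for the three-user $M\times N$ interference channel \cite{WGJ}, and for general demands with equal antenna numbers \cite{Ke}. For the $K$-user $M\times N$ interference channel, $\frac{MN}{M+N}$ per user is achievable \cite{GMK}. Wang, Sun and Jafar \cite{WSJ} conjectured that this is optimal in most of the regime $M^2+N^2\le (K-1)MN$, and it has been proved for many antenna ratios \cite{WSJ,LY}. Corollary~\ref{cor:MN} proves it throughout that regime, for real-valued channels.

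Our scheme uses the monomial construction of \cite{CJ,Mot} and the Diophantine theorem of Aka, Breuillard, Rosenzweig and de Saxc\'e \cite{ABRS}. Real alignment with joint processing of the receive antennas was introduced in \cite{ZW}. Alignment patterns are subrepresentations of a quiver \cite{Sch}. The closest predecessor of Lemma~\ref{lem:HN} is the inequality of Anantharam, Jog and Nair \cite{AJN}, which bounds entropies of independent vectors under conditions on subspaces; see \cite{CD} for its quiver form. Our proof adapts the Harder--Narasimhan filtration \cite{HN}. Sun \cite{Sun} has recently used generic subspace configurations and related entropy bounds in a finite-field computation problem.

\section{System Model and Definitions}

\subsection{The Network}

There are $K$ transmitters, $L$ receivers and an eavesdropper. Transmitter $j$ has $M_j$ antennas, receiver $i$ has $N_i$, and the eavesdropper has $E\ge0$. The real-valued outputs at time $t$ are
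\begin{align}
\bY_i(t)=\sum_{j=1}^K\bH_{ij}(t)\bX_j(t)+\bm\zeta_i(t),\qquad
\bZ(t)=\bG(t)\bX(t)+\bm\zeta_Z(t),
\end{align}
where $\bX(t)$ stacks the inputs $\bX_j(t)$, and the noises are independent standard Gaussian vectors. We write $\bH(t)$ for the collection of all $\bH_{ij}(t)$, and $\Omega$ for all gains in $n$ channel uses. We consider three scenarios.
\begin{itemize}
\item[(a)] $\bH(t)$ and $\bG(t)$ are independent i.i.d.\ sequences. Each has a density with bounded support.
\item[(b)] $\bH(t)=\bH$ is fixed, and $\bG(t)$ is as in (a).
\item[(c)] Both $\bH(t)=\bH$ and $\bG(t)=\bG$ are fixed.
\end{itemize}
Statements about (b) and (c) hold for Lebesgue almost every $\bH$.

Transmitter $j$ has a uniform message $W_j$, and receiver $i$ wants the messages with indices in a set $D_i$. A transmitter that belongs to no $D_i$ is a helper, and its message is constant. The wiretap channel with helpers has $L=1$ and $D_1=\{1\}$. The multiple access wiretap channel has $L=1$ and $D_1=\{1,\dots,K\}$. The interference channel has $L=K\ge2$ and $D_i=\{i\}$.

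Transmitter $j$ forms $\bX_j^n$ from $W_j$, $\bH^n$ and private randomness, subject to $\sum_t\EE\|\bX_j(t)\|^2\le nP$. All messages and private randomness are independent of each other and of the gains. Our scheme will use only the current value $\bH(t)$. Rates $R_j$ are achievable at power $P$ if, along a sequence of codes with $n\to\infty$, every receiver decodes its messages from $(\bY_i^n,\bH^n)$ with vanishing error probability, and
\begin{align}
\tfrac1n I(W_1^K;\bZ^n,\Omega)\to0. \label{eq:secrecy}
\end{align}
A tuple $d$ is achievable if there are such rates for $P=1,2,\dots$ with $R_j/(\frac12\log P)\to d_j$. In scenario (c), the codes may not depend on $\bG$, and we require that for almost every $\bG$, \eqref{eq:secrecy} holds for all sufficiently large $P$. The s.d.o.f.\ region is the closure of the set of achievable tuples. We write $d(D)=\sum_{j\in D}d_j$.

\subsection{Alignment Patterns}

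Almost every $\bH$ has entries that are algebraically independent over $\QQ$. We may therefore regard them as indeterminates and work over the field $\FF=\QQ(\bH)$. An \emph{alignment pattern} consists of subspaces $U_j,A_j\subseteq\FF^{M_j}$ and $B_i\subseteq\FF^{N_i}$ such that
\begin{align}
U_j\subseteq A_j,\qquad \bH_{ij}U_j\subseteq B_i\ \ (j\in D_i),\qquad \bH_{ij}A_j\subseteq B_i\ \ (j\notin D_i). \label{eq:pattern}
\end{align}
Here $A_j$ is the space used by transmitter $j$, $U_j$ is its jamming part, and $B_i$ is the space given up by receiver $i$. The \emph{dimension vector} $(u,a,b)$ of a pattern lists the dimensions of these subspaces. Let $\cP$ be the convex hull of the dimension vectors of all patterns.

It is convenient to view \eqref{eq:pattern} on a directed graph with one node $v$ for each subspace. Each inclusion is an arrow $v\to w$, labeled by a matrix $\varphi$ that is either the identity or some $\bH_{ij}$. A pattern is then a family of subspaces $S_v$ with $\varphi S_v\subseteq S_w$ for every arrow.

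\section{Main Results and Discussion}

Let $\cR$ consist of the origin and all $d\ge0$, with $d_j=0$ for helpers, for which some $(u,a,b)\in\cP$ satisfies
\begin{align}
d_j\le a_j-u_j\ \ \text{for all }j,\qquad d(D_i)\le N_i-b_i\ \ \text{for all }i,\qquad \sum_{j=1}^Ku_j\ge E. \label{eq:region}
\end{align}

\begin{Theo}\label{theo:main}
For all antenna numbers and all demands, the s.d.o.f.\ region with no eavesdropper CSIT equals $\cR$ in scenarios (a) and (b). In scenario (c), it contains $\cR$.
\end{Theo}

The polytope $\cP$ can be computed by a recursion of Schofield \cite[Theorems~3.3 and~5.4]{Sch}, although our proofs do not need this. Let $\langle x,y\rangle=\sum_vx_vy_v-\sum_{v\to w}x_vy_w$. Write $x\hookrightarrow\alpha$ if generic linear maps on the graph, between spaces of dimensions $\alpha_v$, preserve a family of subspaces of dimensions $x_v$. For integer vectors $0\le x\le\alpha$, this holds if and only if $\langle x',\alpha-x\rangle\ge0$ for all $x'\hookrightarrow x$. With $\alpha$ the vector of antenna numbers, $\cP$ is the convex hull of all $x\hookrightarrow\alpha$.

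For equal antenna numbers the region has a closed form, and the converse extends to scenario (c).

\begin{Theo}\label{theo:square}
Suppose that $M_j=N_i=N$ for all $i,j$, and put $c_j(d)=\max_id(D_i\cup\{j\})$. In each of the scenarios (a), (b) and (c), the s.d.o.f.\ region consists of the origin and all $d\ge0$, with $d_j=0$ for helpers, such that
\begin{align}
c_j(d)\le N\ \ \text{for all }j,\qquad \sum_{j=1}^Kc_j(d)\le KN-E. \label{eq:square}
\end{align}
\end{Theo}

We prove Theorems~\ref{theo:main} and~\ref{theo:square} in Sections~\ref{sec:main} and~\ref{sec:square}. For the three networks of \cite{MXU}, they give the following.

\begin{Cor}\label{cor:square}
Let every legitimate terminal have $N$ antennas, and let $E\le KN$. The region of the wiretap channel with $K-1$ helpers, and that of the $K$-user multiple access wiretap channel, is given by $\sum_jd_j\le N-\frac EK$. The region of the $K$-user interference channel is given by
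\begin{align}
d_i+d_j\le N\ \ (i\ne j),\qquad \sum_{j=1}^K\Big(d_j+\max_{i\ne j}d_i\Big)\le KN-E, \label{eq:ic}
\end{align}
and its sum s.d.o.f.\ is $\frac{KN-E}2$.
\end{Cor}

Indeed, with a single receiver every $c_j(d)$ equals the sum of the $d_k$. For the interference channel, the second sum in \eqref{eq:ic} is at least $2\sum_jd_j$, and $d_j=\frac{KN-E}{2K}$ is feasible.

\begin{Cor}\label{cor:MN}
Let every transmitter have $M$ antennas and every receiver $N$, and let $E\le KM$. In scenarios (a) and (b), the sum s.d.o.f.\ is
\begin{align}
&\frac{N(KM-E)}{KM}&&\text{for the multiple access channel, if }KM^2+N^2\le KMN,\\
&\frac{N(KM-E)}{M+N}&&\text{for the interference channel, if }M^2+N^2\le(K-1)MN.
\end{align}
\end{Cor}

We prove Corollary~\ref{cor:MN} in Section~\ref{sec:MN}. Table~\ref{tab} compares Corollary~\ref{cor:square} with \cite{MXU,MU}.

\begin{table}[t]
\centering\small
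\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
Network & $N=E=1$ \cite{MXU} & $K=2$, $N<E<2N$ \cite{MU} & All $K$, $N$, $E\le KN$\\ \hline
Helpers, multiple access & $\frac{K-1}{K}$ & $\le\min\big\{\frac N2,\frac{2N(2N-E)}{4N-E}\big\}$ & $N-\frac EK$\\ \hline
Interference & $\frac{K-1}{2}$ & not treated & $\frac{KN-E}{2}$\\ \hline
\end{tabular}
\caption{Sum s.d.o.f.\ with $N$ antennas at each legitimate terminal.}\label{tab}
\end{table}

Scenario (c) needs separate treatment. The entropy comparison of \cite{DJ}, which \cite{MXU} invokes, assumes a bounded joint density for the unknown gains over time, and constant gains have no such density. Theorem~\ref{theo:square} supplies a converse for this case. We do not prove the converse in scenario (c) for unequal antenna numbers.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

\subsection{Achievability}

\subsubsection{Two Lemmas}

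Treat the entries of $\bG$ as further indeterminates. Call a matrix $\Psi$ with $N$ rows \emph{regular} over a field $\KK\subseteq\FF$ if $\rank(\Psi\mathbf J)=\min(r,N)$ for every matrix $\mathbf J$ over $\KK$ with $r$ columns that are linearly independent. The first lemma provides a field that contains all coefficients to be aligned and over which the received matrices are regular.

\begin{Lem}\label{lem:vertex}
For each vertex $(u,a,b)$ of $\cP$, there are a subfield $\KK\subseteq\FF$ and matrices $\bU_j,\bV_j,\bB_i,\bC_{ij}$ over $\KK$ with the following properties. The matrices $\bU_j$, $[\bU_j\ \bV_j]$ and $\bB_i$ are bases of the subspaces $U_j$, $A_j$ and $B_i$ of a pattern with dimension vector $(u,a,b)$, and
\begin{align}
\bH_{ij}\bU_j=\bB_i\bC_{ij}\ \ (j\in D_i),\qquad \bH_{ij}[\bU_j\ \bV_j]=\bB_i\bC_{ij}\ \ (j\notin D_i). \label{eq:C}
\end{align}
The matrices $\Psi_i=[\bB_i\ \ (\bH_{ij}\bV_j)_{j\in D_i}]$ and $\Psi_Z=\bG\diag(\bU_1,\dots,\bU_K)$ are regular over $\KK$.
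\end{Lem}

The second lemma turns regularity into a bound on the minimum distance.

\begin{Lem}\label{lem:dioph}
For $c=1,\dots,s$, let $\Psi^c$ be a matrix over $\FF(\bG)$ with $N$ rows that is regular over $\KK_c\subseteq\FF$. Let $\mu_c$ be a row vector of $v_c$ rationally independent elements of $\KK_c$, and suppose that $\sum_cv_c\le T$. Let $\Psi$ consist of at most $NT$ of the columns of
\begin{align}
[\,\xi_1\Psi^1\otimes\mu_1\ \ \cdots\ \ \xi_s\Psi^s\otimes\mu_s\,].
\end{align}
Then, for almost every real $(\bH,\bG,\xi)$, there is $\kappa>0$ such that $\|\Psi z\|\ge\kappa\|z\|^{-T}$ for all nonzero integer vectors $z$.
\end{Lem}

The proofs are in Appendices~\ref{a:vertex} and~\ref{a:dioph}.

\subsubsection{Signaling and Alignment}

Let $d$ and $(u,a,b)$ satisfy \eqref{eq:region}, and fix a small $\epsilon>0$. Write $(u,a,b)=\sum_p\theta_p(u^p,a^p,b^p)$ as a convex combination of vertices with $\theta_p>0$. Apply Lemma~\ref{lem:vertex} to each vertex, marking the resulting objects with $p$.

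Let $\mathcal V_p(m)\subseteq\KK_p$ be the rational span of all products of at most $m$ entries of the matrices $\bC^p_{ij}$, including the empty product. Its dimension grows at most polynomially in $m$. Hence there is an $m$ for which $v_p=\dim\mathcal V_p(m)$ and $v_p^+=\dim\mathcal V_p(m+1)$ satisfy $v_p\ge(1-\epsilon)v_p^+$. List a basis of $\mathcal V_p(m)$ in a row vector $\mu_p$, and extend it to a basis $\mu_p^+$ of $\mathcal V_p(m+1)$. For a sufficiently large integer $T$, the numbers $n_p=\lfloor\theta_pT/v_p^+\rfloor$ satisfy
\begin{align}
(1-2\epsilon)\theta_pT\le n_pv_p\le n_pv_p^+\le\theta_pT. \label{eq:count}
\end{align}

Let $q=\lfloor P^{1/(2T+4)}\rfloor$. In each channel use, transmitter $j$ sends
\begin{align}
\bX_j=\gamma\sum_p\sum_{k=1}^{n_p}\xi_{pk}\Big[(\bU_j^p\otimes\mu_p)\,\mathbf z_{jpk}+(\bV_j^p\otimes\mu_p)\,\mathbf s_{jpk}\Big], \label{eq:signal}
\end{align}
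with all matrices evaluated at the current $\bH$. The vectors $\mathbf z_{jpk}$ hold jamming symbols, the vectors $\mathbf s_{jpk}$ hold message symbols, and the $\xi_{pk}$ are real constants. By \eqref{eq:region} and \eqref{eq:count}, we can select exactly $\lfloor(1-2\epsilon)Td_j\rfloor$ message positions at transmitter $j$, and exactly $\lfloor(1-2\epsilon)TE\rfloor$ jamming positions in the whole network. The selected symbols are independent and uniform on $\{1,\dots,q\}$, and the others are zero. We take $\gamma=\gamma_0(\bH)\sqrt P/q$, with $\gamma_0(\bH)>0$ small enough that $\|\bX_j\|^2\le P$ always.

Consider receiver $i$. By \eqref{eq:C}, every jamming symbol and every unwanted message symbol arrives along a rational combination of the columns of the matrices $\xi_{pk}\bB_i^p\otimes\mu_p^+$. There are at most $Tb_i$ such columns. The desired symbols arrive along at most $Td(D_i)$ columns of the matrices $\xi_{pk}\bH_{ij}\bV_j^p\otimes\mu_p$. The total is at most $TN_i$, so Lemma~\ref{lem:dioph} applies, with one block $\Psi_i^p\otimes\mu_p^+$ for each pair $(p,k)$. The coefficients of these columns, apart from $\gamma$, are $O(q)$ and have a fixed common denominator. Therefore, two noiseless outputs with different desired symbols are separated by at least a positive constant times
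\begin{align}
\sqrt P\,q^{-T-1}\ge q.
\end{align}
Thus receiver $i$ recovers its symbols with error probability tending to zero as $P\to\infty$.

Lemma~\ref{lem:dioph} also applies to the at most $TE$ jamming columns at the eavesdropper, with blocks $\Psi_Z^p\otimes\mu_p$. Given the message symbols, she can therefore recover all jamming symbols with vanishing error probability. By Fubini's theorem, we may fix $\xi$ so that both conclusions hold for almost every $(\bH,\bG)$.

\subsubsection{Achievable Rates}

Let $\mathbf s_j$ collect the message symbols of transmitter $j$, and let $\mathbf s$ and $\mathbf z$ collect all message and jamming symbols. Fano's inequality gives, for $j\in D_i$,
\begin{align}
I(\mathbf s_j;\bY_i|\bH)&=\big(\lfloor(1-2\epsilon)Td_j\rfloor-o(1)\big)\log q, \label{eq:bob}\\
I(\mathbf s;\bZ|\bH,\bG)&=I(\mathbf s,\mathbf z;\bZ|\bH,\bG)-I(\mathbf z;\bZ|\mathbf s,\bH,\bG)\nonumber\\
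&\le\tfrac E2\log P+O(1)-\big(\lfloor(1-2\epsilon)TE\rfloor-o(1)\big)\log q. \label{eq:leak}
\end{align}
These hold for almost every value of the gains. By bounded convergence, they also hold after averaging over fading gains. Put
\begin{align}
R_0=(3E+1)\epsilon\cdot\tfrac12\log P,\qquad R_j=\big((1-4\epsilon)d_j-(3E+1)\epsilon\big)^+\cdot\tfrac12\log P.
\end{align}
For large $T$ and then large $P$, the leakage \eqref{eq:leak} is below $R_0$, and \eqref{eq:bob} exceeds $R_j+R_0$ whenever $R_j>0$.

Give transmitter $j$ an i.i.d.\ random codebook of sequences $\mathbf s_j^n$, with $2^{nR_0}$ codewords per message, of which it picks one uniformly. It draws its jamming symbols afresh in each channel use. The receivers decode reliably by treating all other signals as noise.

For secrecy, let $\mathcal C$ denote the codebooks, and let a subscript $-j$ denote all transmitters other than $j$. By independence,
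\begin{align}
I(W_1^K;\bZ^n,\Omega|\mathcal C)\le\sum_jI(W_j;\bZ^n,\mathbf s_{-j}^n,\Omega|\mathcal C).
\end{align}
Averaged over the other codebooks, $\mathbf s_{-j}^n$ is i.i.d. Let $\imath_j$ be the information density between an i.i.d.\ input $\mathbf s_j^n$ and the output $(\bZ^n,\mathbf s_{-j}^n,\Omega)$. The standard resolvability bound, an application of Jensen's inequality \cite{HK}, bounds the $j$th term by $\EE\log(1+2^{\imath_j-nR_0})$. This is $o(n)$ by the law of large numbers, since $\frac1n\EE\,\imath_j\le I(\mathbf s;\bZ|\bH,\bG)<R_0$. Hence good codebooks exist in scenarios (a) and (b).

In scenario (c), let $\mathcal G_P$ be the set of $\bG$ whose leakage is below $R_0$. Almost every $\bG$ lies in $\mathcal G_P$ for all large $P$. For fixed $P$, integrate $\frac1nI(W_1^K;\bZ^n|\mathcal C)$ over $\mathcal G_P$ against a Gaussian measure. The integral tends to zero by bounded convergence. We can thus choose reliable codebooks, independent of $\bG$, and a subsequence of blocklengths along which \eqref{eq:secrecy} holds almost everywhere on $\mathcal G_P$. Letting $\epsilon\to0$ completes the achievability in all three scenarios.

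\subsection{Converse}

Let $d$ be achievable in scenario (a) or (b). For each $P$, choose a code of length $n\ge P$ with error probability at most $1/P$ and leakage at most $n$. Put $\ell=\frac n2\log P$, and define normalized entropies by
\begin{align}
\oH(A|B)=\lim_{P\to\infty}\frac{H(A|B,\bH^n)}{\ell}.
\end{align}
Define $\oI$ in the same way. Limits are taken along a fixed nonprincipal ultrafilter, so that every bounded sequence has a limit and the usual identities for entropy are preserved. We drop the superscript $n$, and write $W$ for all the messages.

\subsubsection{Deterministic Channel Model}\label{sec:det}

A \emph{signal} is a sequence $\bF$ of real random vectors of fixed dimension with $\sum_t\EE\|\bF(t)\|^2=O(nP)$. Inside $\oH$ and $\oI$, a signal always stands for its entrywise integer part. The next lemma, proved in Appendix~\ref{a:round}, shows that rounding does not affect linear dependence.

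\begin{Lem}\label{lem:round}
A signal $\bF$ of dimension $m$ has $\oH(\bF)\le m$. If $\bF$ and $\bF'$ are signals and $\bF(t)=\Phi(\bH(t))\bF'(t)$ for a measurable matrix function $\Phi$, then $\oH(\bF|\bF')=0$.
\end{Lem}

In the second case we say that $\bF$ is \emph{linear in} $\bF'$.

Let $\bY_i^\circ=\lfloor\sum_j\bH_{ij}\lfloor\bX_j\rfloor\rfloor$ and $\bZ^\circ=\lfloor\bG\lfloor\bX\rfloor\rfloor$. The differences $\bY_i-\bY_i^\circ$ and $\bZ-\bZ^\circ$ have bounded second moments. Consequently,
\begin{align}
I(W;\bZ^\circ|\Omega)&\le I(W;\bZ|\Omega)+H(\bZ^\circ-\lfloor\bZ\rfloor)=O(n),\\
I(W;\bY_i|\bY_i^\circ,\bH)&\le h(\bY_i-\bY_i^\circ)-h(\bm\zeta_i)=O(n).
\end{align}
From now on, $\bX_j$ denotes the rounded input, $\bY_i=\sum_j\bH_{ij}\bX_j$, and $\bZ=\lfloor\bG\bX\rfloor$. The pairs $(W_j,\bX_j)$ are independent given $\bH$. With Fano's inequality, we have
\begin{align}
\oH(W_j)=d_j,\qquad\oH(W_{D_i}|\bY_i)=0,\qquad\oH(W_j|\bX_j)=0,\qquad\oI(W;\bZ,\bG)=0. \label{eq:basic}
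\end{align}
The third equality holds because $\oH(W_j|\bX_j)=\oH(W_j|\bX)\le\oH(W_j|\bY_i)$ for $j\in D_i$.

\subsubsection{A Lower Bound on the Jamming Entropy}

Given $(\bH,\bG,\bZ)$, draw $\bX'$ from the conditional law of $\bX$, independently of $(W,\bX)$. Then $\lfloor\bG\bX'\rfloor=\bZ$, and $(\bX',\bH,\bG)$ has the same law as $(\bX,\bH,\bG)$. Let $\rho(t)$ be the least power of two that is at least $\max(1,\|\bX(t)-\bX'(t)\|_\infty)$. Define
\begin{align}
Q=\Big(\rho(t),\ \lfloor\bX(t)/\rho(t)\rfloor\Big)_{t=1}^n,\qquad \lambda=\lim_{P\to\infty}\frac1\ell\sum_t\EE\log\rho(t).
\end{align}
Since $\sum_t\EE\rho(t)^2=O(nP)$, Jensen's inequality gives $0\le\lambda\le1$. The $\log_2\rho(t)$ are nonnegative integers with average mean $O(\log P)$. Hence $H(\rho)=O(n\log\log P)$ and $\oH(\rho)=0$.

\begin{Lem}\label{lem:eve}
We have $\oI(W;Q)=0$ and $\oH(\bX|W,Q)\ge\lambda E$. Moreover, for every $j$,
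\begin{align}
\oI(W_j,\bX_j;W_{-j},\bX_{-j}|Q)=0. \label{eq:indep}
\end{align}
\end{Lem}

\noindent\emph{Proof.} Given $\rho$, the variable $Q$ consists of one function of each $\bX_j$. So the left side of \eqref{eq:indep} is at most $\oI(W_j,\bX_j;W_{-j},\bX_{-j}|\rho)\le\oH(\rho)=0$.

Given $\bX'$ and $\rho$, each entry of $\lfloor\bX(t)/\rho(t)\rfloor$ has at most three possible values. Thus $\oH(Q|\bX')=0$. Since $\bX$ and $\bX'$ are conditionally independent,
\begin{align}
\oH(Q|\bZ,\bG)=\oI(Q;\bX'|\bZ,\bG)\le\oI(\bX,\rho;\bX'|\bZ,\bG)\le\oH(\rho)=0.
\end{align}
Together with \eqref{eq:basic}, this gives
\begin{align}
\oI(W;Q,\bZ,\bG)=0. \label{eq:WQ}
\end{align}

Next, we show that
\begin{align}
\oI(\bX,\bX';\bG)\ge\lambda E. \label{eq:collision}
\end{align}
Put $\bm\delta(t)=\bX(t)-\bX'(t)$, so that $\|\bG(t)\bm\delta(t)\|_\infty<1$. Let $\mathcal E_t$ be the event that the density of $\bG(t)$, evaluated at $\bG(t)$, is at most a large constant $C$. Let $\eta=1-\Pr(\mathcal E_t)$. Conditioned on $\mathcal E_t$, the matrix $\bG(t)$ has a bounded density with bounded support. For each fixed $\delta\ne0$, the set $\{G:\|G\delta\|_\infty<1\}$ then has probability $O_C(\|\delta\|_\infty^{-E})$. The conditional law of $\bG(t)$ given $\bm\delta(t)=\delta$ is concentrated on this set. Therefore,
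\begin{align}
I(\bm\delta(t);\bG(t))\ge\Pr(\mathcal E_t)\,I(\bm\delta(t);\bG(t)|\mathcal E_t)\ge E\cdot\EE[1_{\mathcal E_t}\log\rho(t)]-O_C(1).
\end{align}
The $\bG(t)$ are independent of each other and of $\bH$, so $I(\bX,\bX';\bG|\bH)$ is at least the sum of these terms. By Jensen's inequality, $\sum_t\EE[1_{\mathcal E_t^c}\log\rho(t)]\le\eta\ell+O_C(n)$. Letting $P\to\infty$ and then $C\to\infty$ proves \eqref{eq:collision}.

Now $\bZ$ is a function of $(\bX',\bG)$, and $\oI(\bX';\bG)=0$. Hence
\begin{align}
\oH(\bX|\bZ,\bG)=\oH(\bX|\bX',\bG)=\oH(\bX|\bX')-\oI(\bX,\bX';\bG)\le\oH(\bX|Q)-\lambda E,
\end{align}
where the last step uses $\oH(Q|\bX')=0$ and \eqref{eq:collision}. Also, $\oI(\bX;\bG|Q)\le\oI(\bX,\rho;\bG)=0$. It follows that
\begin{align}
\oH(\bZ|Q,\bG)=\oH(\bX|Q,\bG)-\oH(\bX|\bZ,Q,\bG)\ge\oH(\bX|Q)-\oH(\bX|\bZ,\bG)\ge\lambda E.
\end{align}
Finally, by \eqref{eq:WQ}, $\oH(\bX|W,Q)\ge\oH(\bZ|W,Q,\bG)=\oH(\bZ|Q,\bG)\ge\lambda E$. \hfill$\square$

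\subsubsection{From Entropies to Alignment Patterns}

Define
\begin{align}
u_j=\oH(\bX_j|W_j,Q),\qquad a_j=\oH(\bX_j|Q),\qquad b_i=\oH(\bY_i|W_{D_i},Q). \label{eq:uab}
\end{align}

\begin{Lem}\label{lem:HN}
The vector $(u,a,b)$ in \eqref{eq:uab} belongs to $\lambda\cP$.
\end{Lem}

\noindent\emph{Proof.} Attach to each node $v$ the signal $\bF_v$ and the conditioning $\omega_v$ that appear in \eqref{eq:uab}. A subspace $S$ over $\FF$ at this node can be evaluated at $\bH(t)$. Almost surely, this evaluation preserves dimensions, sums, intersections, images and preimages. Let $\bF_v/S$ be the signal obtained by projecting each $\bF_v(t)$ onto the orthogonal complement of the evaluated subspace, and put
\begin{align}
g_v(S)=\oH(\bF_v/S\,|\,\omega_v).
\end{align}
The numbers in \eqref{eq:uab} are the $g_v(0)$, and $g_v$ vanishes on the whole space.

Given $Q$ and $\bH$, the component of $\bF_v(t)$ along any unit vector determined by $\bH(t)$ lies in a known interval of length $O(\rho(t))$. Each such component therefore has normalized entropy at most $\lambda$. Using an orthonormal basis of $S$, we get
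\begin{align}
g_v(0)\le g_v(S)+\lambda\dim S. \label{eq:lip}
\end{align}

Consider an arrow $v\to w$ with matrix $\varphi$, and subspaces $S$ at $v$ and $S'$ at $w$. We claim that
\begin{align}
g_v(S\cap\varphi^{-1}S')+g_w(S'+\varphi S)\le g_v(S)+g_w(S'). \label{eq:arrow}
\end{align}
For some $j$, we have $\bF_v=\bX_j$, and $\bF_w-\varphi\bX_j$ is linear in $\bX_{-j}$. For each of the three kinds of arrow, $\omega_w$ is a part of $(\omega_v,W_{-j})$. By Lemma~\ref{lem:round},
\begin{align}
g_w(S')-g_w(S'+\varphi S)&=\oH\big(\bF_w/S'\,\big|\,\bF_w/(S'+\varphi S),\omega_w\big)\\
&\ge\oH\big(\bF_w/S'\,\big|\,\bX_j/S,\bX_{-j},W_{-j},\omega_v\big)\label{eq:s1}\\
&\ge\oH\big(\bX_j/(S\cap\varphi^{-1}S')\,\big|\,\bX_j/S,\bX_{-j},W_{-j},\omega_v\big)\label{eq:s2}\\
&=g_v(S\cap\varphi^{-1}S')-g_v(S). \label{eq:s3}
\end{align}
Here \eqref{eq:s1} holds because $\bF_w/(S'+\varphi S)$ is linear in $(\bX_j/S,\bX_{-j})$. Step \eqref{eq:s2} holds because $\bX_j/(S\cap\varphi^{-1}S')$ is linear in $(\bF_w/S',\bX_j/S,\bX_{-j})$. Step \eqref{eq:s3} uses \eqref{eq:indep}. This proves \eqref{eq:arrow}.

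For $0\le\tau\le\lambda$, define
\begin{align}
f_v(\tau)=\inf_S\big[g_v(S)+\tau\dim S\big].
\end{align}
Grouping subspaces by dimension shows that $f_v$ is the minimum of finitely many affine functions with distinct integer slopes. We have $f_v(0)=0$, and $f_v(\lambda)=g_v(0)$ by \eqref{eq:lip}. Thus the slope $k_v(\tau)$ of $f_v$ satisfies
\begin{align}
g_v(0)=\int_0^\lambda k_v(\tau)\,d\tau. \label{eq:integral}
\end{align}

Fix $\tau\in(0,\lambda)$ that is not a breakpoint of any $f_v$. Call $g_v(S)+\tau\dim S-f_v(\tau)\ge0$ the excess of $S$. There is $\eta>0$ such that, at every node $v$, each subspace with excess below $2\eta$ has dimension $k_v(\tau)$. Choose $S_v$ with excess below $\eta$ at every node. For an arrow $v\to w$,
\begin{align}
\dim(S_v\cap\varphi^{-1}S_w)+\dim(S_w+\varphi S_v)=\dim S_v+\dim S_w.
\end{align}
By \eqref{eq:arrow}, the excesses of the two subspaces on the left add up to less than $2\eta$. Hence $S_w+\varphi S_v$ has dimension $k_w(\tau)=\dim S_w$, which means that $\varphi S_v\subseteq S_w$. So the $S_v$ form a pattern, and $(k_v(\tau))_v\in\cP$. The lemma follows from \eqref{eq:integral} and the convexity of $\cP$. \hfill$\square$

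\subsubsection{Upper Bounds on the Rates}

As in the derivation of \eqref{eq:lip}, $\oH(\bY_i|Q)\le\lambda N_i$. By \eqref{eq:basic} and Lemma~\ref{lem:eve},
\begin{align}
d_j&=\oH(W_j|Q)=\oI(W_j;\bX_j|Q)=a_j-u_j,\\
d(D_i)&=\oH(W_{D_i}|Q)=\oI(W_{D_i};\bY_i|Q)\le\lambda N_i-b_i,\\
\sum_ju_j&\ge\oH(\bX|W,Q)\ge\lambda E.
\end{align}
If $\lambda=0$, then $d=0$. Otherwise, Lemma~\ref{lem:HN} shows that $d/\lambda$ and $(u,a,b)/\lambda$ satisfy \eqref{eq:region} with $(u,a,b)/\lambda\in\cP$. Since $\lambda\le1$, the same point of $\cP$ serves for $d$. Thus $d\in\cR$. As $\cR$ is closed, this proves Theorem~\ref{theo:main}.

\section{Proof of Theorem~\ref{theo:square}}\label{sec:square}

\subsection{Evaluation of the Region}

All arrows now carry invertible matrices. So every $x\in\cP$ has entries in $[0,N]$ and satisfies $x_v\le x_w$ along arrows. Conversely, such an $x$ is the average over $\tau\in(0,N)$ of the dimension vectors of the patterns that take the whole space where $x_v>\tau$, and zero elsewhere.

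With this description, \eqref{eq:region} implies $0\le u_j\le N-d(D_i\cup\{j\})$ for all $i$ and $j$, and hence \eqref{eq:square}. Conversely, if \eqref{eq:square} holds, take $u_j=N-c_j(d)$, $a_j=u_j+d_j$ and $b_i=N-d(D_i)$. Thus \eqref{eq:square} describes $\cR$. By Theorem~\ref{theo:main}, only the converse in scenario (c) remains.

\subsection{Converse for Fixed Eavesdropper Gains}

Let $d$ be achievable in scenario (c). Section~\ref{sec:det} applies to any finite set of matrices $\bG$ against which the codes are secure, and we use its notation. If $E>KN$, then $\bX$ is linear in $\bG\bX$ for almost every $\bG$, and \eqref{eq:basic} gives $d=0$. Assume that $E\le KN$.

Take indices modulo $K$. For each $k$, choose a receiver $i(k)$ that attains the maximum in $c_k(d)$. For $E\times N$ matrices $\Gamma_1,\dots,\Gamma_K$, define $K$ eavesdropper channels by
\begin{align}
\bG^{[r]}=\big[\Gamma_{j+r}\bH_{i(j+r),j}\big]_{j=1}^K,\qquad r=0,\dots,K-1.
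\end{align}
Each map from $\Gamma=[\Gamma_1\cdots\Gamma_K]$ to $\bG^{[r]}$ is a linear bijection. We can therefore choose $\Gamma$ of rank $E$ such that, for large $P$, the codes are secure against all $K$ channels.

Take independent copies $(W_j^{(k)},\bX_j^{(k)})$ of $(W_j,\bX_j)$, for $j,k=1,\dots,K$. Since the transmitters are independent, any selection of one copy for each $j$ is a valid run of the code. Put
\begin{align}
\bY^{(k)}=\sum_j\bH_{i(k),j}\bX_j^{(k)},\qquad\bZ^{[r]}=\sum_j\Gamma_{j+r}\bH_{i(j+r),j}\bX_j^{(j+r)}.
\end{align}
The $\bY^{(k)}$ are legitimate outputs in $K$ independent runs. The $\bZ^{[r]}$ are eavesdropper outputs in $K$ independent runs, formed by grouping the same copies differently. They satisfy
\begin{align}
\bZ^+:=\sum_k\Gamma_k\bY^{(k)}=\sum_r\bZ^{[r]}.
\end{align}
By the second expression, $\bZ^+$ has zero normalized mutual information with the collection of all messages. By the first, $\bY=(\bY^{(k)})_k$ is linear in $\bZ^+$ and $KN-E$ further coordinates.

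Let $W'$ collect the $W_j^{(k)}$ with $j\in D_{i(k)}$, and let $W''$ collect the $W_k^{(k)}$ with $k\notin D_{i(k)}$. Let $\mathcal O$ collect all $(W_j^{(k)},\bX_j^{(k)})$ with $j\ne k$. Then
\begin{align}
KN-E\ge\oH(\bY|\bZ^+)&=\oH(W'|\bZ^+)+\oH(\bY|\bZ^+,W')\label{eq:f1}\\
&\ge\oH(W')+\oH(\bY|\bZ^+,W',\mathcal O)\\
&\ge\oH(W')+\oH(W''|\bZ^{[0]},W',\mathcal O)\label{eq:f2}\\
&=\oH(W')+\oH(W'')=\sum_kc_k(d). \label{eq:f3}
\end{align}
Step \eqref{eq:f1} holds because $W'$ is decodable from $\bY$. For \eqref{eq:f2}, note that given $\mathcal O$, the signals $\bZ^+$ and $\bZ^{[0]}$ determine each other. Also, $\bY$ then determines every $\bX_k^{(k)}$, and hence $W''$. Step \eqref{eq:f3} uses the secrecy of the run $r=0$, which is independent of $\mathcal O$. The same chain for a single $k$, without $\bZ^+$ and $\bZ^{[0]}$, gives $N\ge\oH(\bY^{(k)})\ge c_k(d)$. This proves Theorem~\ref{theo:square}.

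The argument needs only one admissible $\Gamma$. It therefore also covers the setting of \cite{MXU}, where $N=E=1$, the gains are drawn independently from a common density, and secrecy is required almost surely under that density. Indeed, every legitimate gain is almost surely a nonzero Lebesgue density point of the set where the density is positive. An admissible $\Gamma$ then exists near $(1,\dots,1)$.

\section{Proof of Corollary~\ref{cor:MN}}\label{sec:MN}

We begin with the interference channel, and claim that $\sum_ja_j/M\le\sum_ib_i/N$ on $\cP$. Suppose that the maximum of $\sum_ja_j/M-\sum_ib_i/N$ over patterns is positive. The sum and the intersection of two patterns are patterns, and their dimension vectors have the same total as those of the original two. So the sum of two maximizers is a maximizer, and there is a largest one. The set of dimension vectors is invariant under relabeling the users. Hence the largest maximizer has $a_j=xM$ and $b_i=yN$ for all $i,j$, where $x>y$.

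We now count parameters, as in \cite{Yetis}. Fixed subspaces $A_j,B_i$ of these dimensions impose $K(K-1)MNx(1-y)$ independent linear conditions on $\bH$. Since such subspaces exist for generic $\bH$, this number cannot exceed the dimension of the variety of subspaces. Therefore,
\begin{align}
(K-1)MNx(1-y)\le M^2x(1-x)+N^2y(1-y)<(M^2+N^2)x(1-y),
\end{align}
which contradicts the hypothesis. This proves the claim. By \eqref{eq:region}, the sum s.d.o.f.\ $d_s$ satisfies $d_s\le\sum_ja_j-E$ and $d_s\le KN-\frac NM\sum_ja_j$. Thus $d_s\le\frac{N(KM-E)}{M+N}$. Equality is attained with $u_j=E/K$, $a_j=\theta M$ and $b_i=\theta N$, where $\theta=\frac{N+E/K}{M+N}$. This point is a convex combination of the symmetric dimension vectors $(0,0,0)$, $(0,M,N)$ and $(M,M,N)$.

For the multiple access channel, apply the same argument to $\sum_ju_j/(KM)-b_1/N$. A positive maximum would give $u_j=xM$ and $b_1=yN$ with $x>y$, and
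\begin{align}
KMNx(1-y)\le KM^2x(1-x)+N^2y(1-y)<(KM^2+N^2)x(1-y),
\end{align}
again a contradiction. Hence $d_s\le N-b_1\le N(1-\theta)$, where now $\theta=\frac E{KM}$. Equality is attained with $u_j=\theta M$, $a_j=M$, $b_1=\theta N$ and $d_j=N(1-\theta)/K$. This is feasible because the hypothesis implies $N\le KM$.

\section{Conclusions}

We determined the s.d.o.f.\ region of one-hop MIMO networks against a fading eavesdropper with no CSIT, for all antenna numbers and all message demands. The region is governed by the polytope of alignment patterns, and the eavesdropper enters through a single constraint on the total jamming dimension. The same region is achievable when all gains are fixed, and we proved that it is optimal in that case when the legitimate terminals have equal antenna numbers. Whether it remains optimal for fixed eavesdropper gains and unequal antenna numbers is left open.

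\begin{appendices}

\section{Proof of Lemma~\ref{lem:vertex}}\label{a:vertex}

Embed $\FF$ in $\mathbb C$, and first allow patterns over $\mathbb C$. Suppose that two different patterns have the same dimension vector. This vector is then the midpoint of the distinct dimension vectors of their sum and their intersection. Hence each vertex of the complex polytope is realized by a unique pattern. That pattern is invariant under all automorphisms of $\mathbb C$ that fix $\FF$. The reduced echelon bases of its subspaces thus have entries in the fixed field of these automorphisms, which is $\FF$. So the complex polytope equals $\cP$, and each vertex of $\cP$ has a unique pattern even over $\mathbb C$.

Fix such a pattern. Choose matrices $\mathbf T_j$ over $\FF$ with kernel $U_j$, and matrices $\Theta_{ij}$ whose complex entries are all algebraically independent over $\FF$. Put
\begin{align}
\tilde\bH_{ij}=\bH_{ij}+\Theta_{ij}\mathbf T_j\ \ (j\in D_i),\qquad\tilde\bH_{ij}=\bH_{ij}\ \ (j\notin D_i).
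\end{align}
The entries of $\tilde\bH$ are algebraically independent over $\QQ$, as is seen by specializing $\Theta$ to zero. Hence some automorphism $\sigma$ of $\mathbb C$ takes $\bH$ to $\tilde\bH$. It maps our pattern to the unique pattern for $\tilde\bH$ with the same dimension vector. But our pattern also satisfies \eqref{eq:pattern} for $\tilde\bH$, because $\mathbf T_jU_j=0$. Therefore $\sigma$ fixes each of its subspaces, and their reduced echelon bases have entries in
\begin{align}
\KK=\{x\in\FF:\sigma(x)=x\}.
\end{align}
Choose $\bU_j,\bV_j,\bB_i$ over $\KK$, and define $\bC_{ij}$ by \eqref{eq:C}. The left sides of \eqref{eq:C} are fixed by $\sigma$, and $\bB_i$ has full column rank. So $\bC_{ij}$ is also over $\KK$.

Let $\mathbf J$ be a matrix over $\KK$ with $r$ independent columns. Applying $\sigma$ gives $\rank(\Psi_i\mathbf J)=\rank([\bB_i\ \Xi]\mathbf J)$, where
\begin{align}
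\Xi=(\bH_{ij}\bV_j+\Theta_{ij}\mathbf T_j\bV_j)_{j\in D_i}.
\end{align}
Each $\mathbf T_j\bV_j$ has full column rank, so the entries of $\Xi$ are algebraically independent over $\FF$. It thus suffices to find one value of $\Xi$ for which the rank is $\min(r,N_i)$. Split the column space of $\mathbf J$ as $\Lambda_0\oplus\Lambda_1$, where $\Lambda_0$ is its intersection with the subspace of the first $b_i$ coordinates. The map $[\bB_i\ \Xi]$ is injective on $\Lambda_0$. By choosing $\Xi$, we can prescribe its values on $\Lambda_1$ freely, and so reach rank $\min(r,N_i)$.

Finally, $\diag(\bU_1,\dots,\bU_K)$ has full column rank, and the entries of $\bG$ are indeterminates over $\FF$. Hence $\Psi_Z$ is regular as well.

\section{Proof of Lemma~\ref{lem:dioph}}\label{a:dioph}

We use the following consequence of \cite[Theorems~1.2 and~1.10]{ABRS}. Let $\Psi(x)$ be a matrix whose entries are polynomials in real variables $x$ with rational coefficients. Suppose that every rational subspace $\Lambda$ of its domain satisfies
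\begin{align}
\dim\Lambda\le T\cdot\rank(\Psi|_\Lambda), \label{eq:pencil}
\end{align}
where the rank is taken over $\QQ(x)$. Then, for almost every $x$ and every $\beta>T-1$, there is $\kappa>0$ such that $\|\Psi(x)z\|\ge\kappa\|z\|^{-\beta}$ for all nonzero integer vectors $z$. Clearing denominators extends this to rational functions. We take $x=(\bH,\bG,\xi)$ and $\beta=T$, and verify \eqref{eq:pencil}.

Let $r=\rank(\Psi|_\Lambda)$. If $r=N$, then \eqref{eq:pencil} holds because $\Psi$ has at most $NT$ columns. Suppose that $r<N$. Let $\mathcal V_c$ be the rational span of the entries of $\mu_c$. Since these entries are rationally independent, we can identify a rational vector $z$ with a tuple $(z_1,\dots,z_s)$ of vectors with entries in $\mathcal V_1,\dots,\mathcal V_s$, respectively, so that
\begin{align}
\Psi z=\sum_c\xi_c\Psi^cz_c.
\end{align}
Let $\Lambda_c$ be the set of components $z_c$ of those elements of $\Lambda$ that have $z_1=\dots=z_{c-1}=0$. Then $\dim\Lambda=\sum_c\dim_\QQ\Lambda_c$.

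Setting $\xi_c=1$ and $\xi_{c+1}=\dots=\xi_s=0$ cannot increase a rank. So the vectors in $\Psi^c\Lambda_c$ have rank at most $r<N$. By regularity, the span of $\Lambda_c$ over $\KK_c$ has dimension at most $r$. An element of $\Lambda_c$ is therefore determined by some fixed set of at most $r$ of its entries, each of which lies in $\mathcal V_c$. Thus $\dim_\QQ\Lambda_c\le rv_c$. Summing over $c$ gives \eqref{eq:pencil}.

\section{Proof of Lemma~\ref{lem:round}}\label{a:round}

A random vector $A\in\mathbb Z^m$ has entropy at most $\frac m2\log\big(2\pi e(1+\EE\|A\|^2)\big)$. With the concavity of the logarithm, this gives the first statement.

For the second, fix $C$ and let $\eta=\Pr(\|\Phi(\bH(t))\|>C)$. When $\|\Phi(\bH(t))\|\le C$, knowledge of $\lfloor\bF'(t)\rfloor$ and $\bH(t)$ leaves $O_C(1)$ possible values for $\lfloor\bF(t)\rfloor$. If $\eta>0$, the other channel uses contribute an entropy of at most
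\begin{align}
\sum_t\frac{\eta m}2\log\Big(2\pi e\big(1+\eta^{-1}\EE\|\lfloor\bF(t)\rfloor\|^2\big)\Big)\le\eta m\ell+O_C(n).
\end{align}
Hence $\oH(\bF|\bF')\le\eta m$, and $\eta\to0$ as $C\to\infty$.

\end{appendices}

\end{document}
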